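\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\def\R{\mathbb R}\def\E{\mathbf E}\def\P{\mathbf P}
\def\<{\langle}\def\>{\rangle}\def\e{\varepsilon}

\title{Uniqueness for Interacting Branching Diffusions\\ with Measurable or Continuous Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.} A branching diffusion with two types is shown to be unique in law for arbitrary Borel branching and immigration rates lying between positive constants. It need not have a strong solution, and the result does not extend to three types. If there are infinitely many types, or a non-trivial dependent spatial motion, uniqueness can fail even for a continuous and strictly positive immigration rate.

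\section{Introduction}

Write $M(\R)$ for the finite Borel measures on $\R$ with the weak topology, $\|\cdot\|$ for the total variation norm, and $\<\phi,\nu\>=\int\phi\,d\nu$. Fix a non-zero $m\in M(\R)$ and a function $h\in C^1(\R)$ with $h,h'\in L^2(\R)$. Given a non-negative function $q$ on $M(\R)\times\R$, consider continuous $M(\R)$-valued processes $\{Y_t\}$ with $Y_0=\mu$ such that, for $\phi\in C_b^2(\R)$,
\begin{equation}\label{mp1}
M_t(\phi)=\<\phi,Y_t\>-\<\phi,\mu\>-\frac12\|h\|_{L^2}^2\int_0^t\<\phi'',Y_s\>ds-\int_0^t\<\phi\, q(Y_s,\cdot),m\>ds
\end{equation}
is a continuous martingale with
\begin{equation}\label{mp2}
\<M(\phi)\>_t=2\int_0^t\<\phi^2,Y_s\>ds+\int_0^tds\int_\R\<h(z-\cdot)\phi',Y_s\>^2dz.
\end{equation}
This is the superprocess with dependent spatial motion (SDSM) and interactive immigration, with branching rate normalized to $2$. Dawson and Li \cite{DL} built a solution from Poisson processes of excursions when $q$ is Lipschitz in total variation, following Shiga \cite{Sh} and Fu and Li \cite{FL}.

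Suppose that $h=0$, that $m$ is supported by $n$ points, and that $\mu$ is carried by the same points. The masses of these $n$ {\it types} then solve
\begin{equation}\label{sde}
dX_i(t)=q_i(X(t))\,dt+\sqrt{2\gamma_i(X(t))X_i(t)}\,dB_i(t),\qquad i=1,\dots,n,
\end{equation}
in $\R_+^n$ with $\gamma_i\equiv1$. Non-constant $\gamma_i$ describe interactive branching. Athreya, Barlow, Bass and Perkins \cite{ABBP} proved that (\ref{sde}) is unique in law if the $\gamma_i$ and $q_i$ are continuous, strictly positive and of at most linear growth. They also showed that positivity of the $q_i$ on the boundary cannot be dropped.

Our purpose is to determine whether continuity is needed in that theorem, and whether the theorem survives the passage to measure-valued processes. Call a rate {\it admissible} if it is Borel and takes values in $[\delta,K]$ for some constants $0<\delta\le1\le K$. We prove the following.
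\begin{itemize}
\item[(i)] For $n\le2$ and all admissible $\gamma_i$ and $q_i$, equation (\ref{sde}) has a weak solution, unique in law, from every initial state (Theorems \ref{t2} and \ref{t3}).
\item[(ii)] For $n=2$ and $\gamma_i\equiv1$ there are admissible $q_i$, continuous away from the origin, for which no strong solution starts from the origin (Theorem \ref{t4}).
\item[(iii)] For $n\ge3$ and $\gamma_i\equiv1$ there are admissible $q_i$, smooth away from $\{x_1=x_2=0\}$, for which uniqueness in law fails from every initial state (Theorem \ref{t5}).
\item[(iv)] If $h\ne0$ or $m$ has infinite support, then for each $\mu$ there is a continuous $q$ with values in $[1,3]$ for which (\ref{mp1})--(\ref{mp2}) has more than one solution (Theorem \ref{t6}).
\end{itemize}
The main results are (i) and (iv). The examples (ii) and (iii) show that (i) cannot be improved. Together with \cite{ABBP} they give a complete classification for initial states carried by the support of $m$. The problem (\ref{mp1})--(\ref{mp2}) is well posed for all continuous admissible $q$ exactly when $h=0$ and this support is finite. It is well posed for all admissible $q$ exactly when $h=0$ and the support has at most two points. The martingale problem with Lipschitz $q$, which was left open in \cite{DL}, is not treated here.

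For uniformly elliptic diffusions with measurable coefficients, uniqueness holds in the plane by Krylov \cite{K69} and fails in higher dimensions by Nadirashvili \cite{N} and Safonov \cite{Sa}. Result (i) is the counterpart of Krylov's theorem for branching diffusions, and the difficulty lies wholly on the boundary. There the drift is scale critical and Girsanov's theorem cannot remove it. The proof in \cite{ABBP} perturbs from constant coefficients, as do the results of Bass and Perkins \cite{BP03,BP04} for H\"older coefficients and for countably many types. For measurable coefficients Zhang and Du \cite{ZD} obtained Krylov--Safonov estimates. Irregular drifts in scalar stochastic heat equations with square-root noise are studied in \cite{KT,MW}.

In Section 2 we treat one type with time-dependent rates. The value at the boundary of a monotone solution of the backward equation decreases in time, and its increments control the oscillation near the boundary. The errors of an approximation therefore telescope. Section 3 reduces the two half-axes of the quadrant to this case. It handles the corner by Harnack's inequality, as is done for isolated discontinuities of elliptic operators in \cite{CEF}. In Section 4 we obtain (ii) from a positive Lyapunov exponent; Luo and Zhao \cite{LZ} use this mechanism for self-similar critical drifts in Euclidean space. In Section 5 we prove (iii) with an explicit submartingale. Section 6 proves (iv) by combining the excursion construction of \cite{DL} with the cascade of majorities that Bramson and Kalikow \cite{BK} introduced for $g$-measures.

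\section{One type in a varying environment}

In this section we prove uniqueness for a single type whose rates also depend on time. We begin with estimates that use only the bounds on the rates.

\begin{lemma}\label{l21}
Let $\xi\ge0$ satisfy $d\xi_t=q_tdt+\sqrt{2\gamma_t\xi_t}\,dB_t$ and $\xi_0=x$, where $q$ and $\gamma$ are progressive with values in $[\delta,K]$. Put $\alpha=\delta/K$. For integers $k\ge1$ and all $t,R,L>0$,
\begin{gather}
\E\sup_{s\le t}|\xi_s-x|^{2k}\le C_k\,t^k(x+t)^k,\label{a}\\
\P\{\xi_t\le R\}\le e\,(R/t)^\alpha,\label{b}\\
\P\{\xi_t\ge Lt\}\ge c_L>0.\label{c}
\end{gather}
The constants $C_k$ and $c_L$ do not depend on $x$ or $t$, and depend on the rates only through $\delta$ and $K$.
\end{lemma}

\begin{proof}
By It\^o's formula, $(d/dt)\E\xi_t^k$ lies between $\delta k^2\E\xi_t^{k-1}$ and $Kk^2\E\xi_t^{k-1}$. Hence
\[
\max\{x^k,k!(\delta t)^k\}\le\E\xi_t^k\le C_k(x+t)^k.
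\]
The Burkholder inequality gives (\ref{a}). The Paley--Zygmund inequality for $\xi_t^k$, with $k!\delta^k\ge2L^k$, gives (\ref{c}). For $\lambda(s)=(R+K(t-s))^{-1}$ the process $\exp\{-\lambda(s)\xi_s+\delta\int_0^s\lambda\}$ is a supermartingale. Thus $\E e^{-\xi_t/R}\le(R/Kt)^\alpha$, which gives (\ref{b}).
\end{proof}

By (\ref{b}), solutions of (\ref{sde}) spend zero time on the boundary.

\begin{lemma}\label{l22}
Suppose that admissible coefficients with common bounds converge almost everywhere to admissible coefficients, and that the initial states converge. Then the corresponding solutions of (\ref{sde}) are tight, and each limit point solves the limiting equation. In particular, weak solutions exist for all admissible coefficients. The coefficients may depend on time.
\end{lemma}

\begin{proof}
Tightness follows from (\ref{a}). On compact subsets of the open orthant the equations are uniformly elliptic. Krylov's estimate \cite[Chapter 2]{K80} bounds the expected occupation measures there in terms of Lebesgue measure, uniformly along the sequence and so also for a limit point. By (\ref{a}) and (\ref{b}), the expected time spent outside such a compact set before a fixed time can be made uniformly small. We may therefore replace the coefficients by continuous ones with a uniformly small error, and pass to the limit in the martingale problem. Existence follows by mollifying the coefficients.
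\end{proof}

We use two classical facts. An equation on $\R$ with bounded Borel time-dependent coefficients and a uniformly positive diffusion coefficient is well posed in law \cite[Exercise 7.3.3 and Section 6.4]{SV}. Well-posedness is a local property, and it passes to stopped martingale problems \cite[Section 6.6]{SV}, \cite[Section 4.6]{EK}.

\begin{theorem}\label{t2}
For admissible functions $q$ and $\gamma$ on $\R_+^2$, the equation
\begin{equation}\label{one}
d\xi_t=q(t,\xi_t)\,dt+\sqrt{2\gamma(t,\xi_t)\xi_t}\,dB_t
\end{equation}
has a non-negative weak solution, unique in law, for every starting time and state.
\end{theorem}

\begin{proof}
Let $\xi$ and $\xi'$ be solutions starting from $x$ at time $0$. Fix $T>0$ and a non-decreasing $f:\R_+\to[0,1]$. It suffices to show that $\E f(\xi_T)=\E f(\xi_T')$; see \cite[Theorem 6.2.3]{SV}.

{\it Step 1.} For small $r>0$ replace $q$ by $K$ on $(0,r)$. The logarithm of a solution of the modified equation has non-negative drift below level $\log r$, so the solution does not reach zero. By the classical facts, the modified equation defines a continuous strong Markov process $\eta$ on $(0,\infty)$. Set $u(t,y)=\E_{t,y}f(\eta_T)$. Running two independent copies and merging them when they meet shows that $u(t,\cdot)$ is non-decreasing. Put $g(t)=u(t,0):=u(t,0+)$. The Markov property and (\ref{c}) give
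\begin{equation}\label{tel}
g(s)-g(t)\ge c_L\,[u(t,L(t-s))-g(t)]\ge0,\qquad 0\le s<t\le T.
\end{equation}
In particular, $g$ is non-increasing with values in $[0,1]$.

{\it Step 2.} Fix $t_0\in(0,T)$ and let $R=r^{1-\alpha/4}$, with $r$ so small that $2r<R<t_0$. Divide $[t_0,T]$ into equal steps of length between $r/2$ and $r$. For a step $[s,t]$ let
\[
\Delta=\E[u(t,\xi_t)\mid\mathcal F_s]-u(s,\xi_s).
\]
Suppose that $\xi_s\ge R$. Up to the hitting time of $r$, the conditional law of $\xi$ agrees with the law of $\eta$ started from $(s,\xi_s)$. By (\ref{a}), this time precedes $t$ with probability at most $C_k(r/R)^k$, which is at most $Cr^2$ for large $k$. Hence $|\Delta|\le Cr^2$.

Suppose that $\xi_s<R$. Both processes are then below $2R$ at time $t$, except with probability $Cr^2$. So both terms of $\Delta$ lie between $g(t)$ and $u(t,2R)+Cr^2$; when $\xi_s=0$ this follows by taking a limit. By (\ref{tel}),
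\[
|\Delta|\le c_2^{-1}[g(t-R)-g(t)]+Cr^2.
\]
This second case has probability at most $e(R/t_0)^\alpha$ by (\ref{b}). No point belongs to more than $2R/r+1$ of the intervals $[t-R,t]$, so the sum of $g(t-R)-g(t)$ over all steps is at most $2R/r+1$. Since $R^{1+\alpha}/r\le r^{\alpha/2}$, we obtain
\begin{equation}\label{err}
|\E f(\xi_T)-\E u(t_0,\xi_{t_0})|\le Ct_0^{-\alpha}r^{\alpha/2}+Cr.
\end{equation}
The same bound holds for $\xi'$.

{\it Step 3.} Let $D=|\E u(t_0,\xi_{t_0})-\E u(t_0,\xi'_{t_0})|$. If $x>0$, the laws of $\xi$ and $\xi'$ agree until $x/2$ is hit. Then $D\le C(x)t_0$ by (\ref{a}), and we let $r\to0$ and then $t_0\to0$.

If $x=0$, fix $L>0$ and an integer $l$. Among the times $2^{-j}T$, $1\le j\le l$, there is a time $t_0$, depending on $r$, with $g(t_0/2)-g(t_0)\le1/l$. We have $\P\{\xi_{t_0}>Lt_0\}\le K/L$, and likewise for $\xi'$. Hence (\ref{tel}) gives $D\le(lc_{2L})^{-1}+K/L$. In view of (\ref{err}), we finish by letting $r\to0$, then $l\to\infty$, then $L\to\infty$.
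\end{proof}

\section{Two types with measurable rates}

In this section $n=2$ and all four rates in (\ref{sde}) are admissible. Write $|x|=x_1+x_2$. Let $T_0$ be the hitting time of the origin and $\tau_R$ the hitting time of $\{|x|=R\}$.

\begin{lemma}\label{l31}
For $x\neq0$, the law $\P_x$ of a solution started from $x$ and stopped at $T_0$ is unique.
\end{lemma}

\begin{proof}
By localization and symmetry, it is enough to work in a region $\{x_2>\e\}$. We may thus assume that $q_2=\gamma_2$ on $\{x_2\le\e\}$, and prove that this equation is well posed.

The time change with clock $\int_0^t\gamma_2(X(s))ds$ divides all rates by $\gamma_2$, so we may assume $\gamma_2\equiv1$. Then $(q_2-1)/\sqrt{x_2}$ is bounded, and by Girsanov's theorem we may also assume $q_2\equiv1$. Both operations are invertible transformations of the law of $X$.

Now $X_2$ is a strong solution driven by $B_2$. The process $B_1$ remains a Brownian motion when the whole path of $B_2$ is added to the filtration. Given $B_2$, therefore, $X_1$ solves (\ref{one}) with rates $q_1(\cdot,X_2(t))$ and $\gamma_1(\cdot,X_2(t))$. Theorem \ref{t2} determines its conditional law.
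\end{proof}

The family $\{\P_x\}$ is consequently strong Markov. We call a bounded Borel function $w$ {\it harmonic} on a set if $w(X)$ is a martingale up to the exit from each relatively compact, relatively open subset of it. The Krylov--Safonov Harnack inequality \cite{KS,K21} applies in the open quadrant. It states that on a compact connected subset of its domain, the supremum of a non-negative harmonic function is at most a constant times its infimum. The constant depends only on the two sets and on $\delta,K$.

\begin{lemma}\label{l32}
There is $c=c(\delta,K)\in(0,1)$ with the following property. Let $w$ be harmonic on $\{0<|x|<4\e\}$ with values in $[0,1]$. If $w\ge1/20$ at some point of $\{|x|=\e\}$, then $w\ge c$ at all its points.
\end{lemma}

\begin{proof}
Dividing space and time by $\e$ preserves the bounds on the rates, so we take $\e=1$. Let $\tau$ be the exit time from $\{1/2<|y|<2\}$. By (\ref{a}) and (\ref{b}) we can choose $t>0$, and then $\iota>0$, such that from each point with $|x|=1$ the variable $X(t\wedge\tau)$ belongs to
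\[
D=\{1/2\le|y|\le2,\ y_1\wedge y_2\ge\iota\}
\]
with probability at least $0.98$. The identity $w(x)=\E_xw(X(t\wedge\tau))$ first shows that $\sup_Dw\ge0.03$. Harnack's inequality then bounds $\inf_Dw$ from below. The same identity transfers this bound to $\{|x|=1\}$.
\end{proof}

\begin{lemma}\label{l33}
For each $R>0$, the law $\pi_R$ of $X(\tau_R)$ is the same for all solutions started from the origin.
\end{lemma}

\begin{proof}
For Borel $\phi$ with $0\le\phi\le1$, define on $\{0<|x|\le R\}$
\[
v_\phi(x)=\E_x[\phi(X(\tau_R));\tau_R<T_0],\qquad v=v_1.
\]
Since $|X|$ has drift at least $2\delta$, we have $\E\tau_R<\infty$ and $v(x)\ge|x|/R$. Let $S(\e)$ be the supremum of $v$ on $\{|x|=\e\}$, and let $a(\e)$ and $b(\e)$ be the infimum and supremum of $v_\phi/v$ there. By the strong Markov property, these numbers do not change if the set is replaced by $\{0<|x|\le\e\}$. In particular the intervals $[a(\e),b(\e)]$ shrink as $\e$ decreases.

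Because $S(\e)\ge\e/R$, there are infinitely many $\e=4^{-k}R$ with $S(4\e)\le5S(\e)$. For such an $\e$ put $a=a(4\e)$ and $b=b(4\e)$, and suppose $a<b$. The functions
\[
\frac{v_\phi-av}{(b-a)S(4\e)}\qquad\text{and}\qquad\frac{bv-v_\phi}{(b-a)S(4\e)}
\]
are non-negative and harmonic on $\{0<|x|<4\e\}$, and their sum is $v/S(4\e)\le1$. One of them is at least $1/20$ somewhere on $\{|x|=\e\}$. By Lemma \ref{l32} it is at least $c\ge cv/S(4\e)$ on all of this set. Hence $b(\e)-a(\e)\le(1-c)(b-a)$. It follows that $b(\e)-a(\e)\to0$.

Now let $X$ be any solution from the origin and let $\e<R$. Put $\sigma_0=0$. Let $\tau^j$ be the first time after $\sigma_{j-1}$ at which $|X|=\e$, and $\sigma_j$ the next visit to the origin. Exactly one $j$ satisfies $\tau^j<\tau_R<\sigma_j$. By Lemma \ref{l31},
\[
\E\phi(X(\tau_R))=\sum_j\E[v_\phi(X(\tau^j));\tau^j<\tau_R],\qquad 1=\sum_j\E[v(X(\tau^j));\tau^j<\tau_R].
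\]
Thus $\E\phi(X(\tau_R))$ belongs to $[a(\e),b(\e)]$ for every $\e$, and this determines it.
\end{proof}

\begin{theorem}\label{t3}
Let $n=2$. For all admissible $\gamma_1,\gamma_2,q_1,q_2$ and every initial state in $\R_+^2$, equation (\ref{sde}) has a weak solution, and this solution is unique in law.
\end{theorem}

\begin{proof}
Existence was shown in Lemma \ref{l22}. By Lemma \ref{l31} and conditioning at $T_0$, it is enough to consider a solution $X$ from the origin. Define $\tau^j$ and $\sigma_j$ as in the last proof. On $\{\sigma_{j-1}<\infty\}$, the conditional law given $\mathcal F_{\sigma_{j-1}}$ of the piece of $X$ between $\tau^j$ and $\sigma_j$ is $\int\pi_\e(dx)\P_x$. So the law of the concatenation $X^\e$ of these pieces does not depend on the solution.

The process $X^\e$ arises from $X$ by deleting time intervals on which $|X|\le\e$. The time that $X$ spends in $\{|x|\le\e\}$ before any fixed time tends to zero with $\e$. Hence $X^\e(t)\to X(t)$ almost surely for every $t$, and the law of $X$ is determined.
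\end{proof}

It follows that the solutions form a strong Markov process. By Lemma \ref{l22}, their laws are continuous in the initial state and under almost everywhere convergence of the rates within fixed bounds.

\section{Absence of strong solutions}

In this section we show that the uniqueness in Theorem \ref{t3} need not be pathwise. Take $\gamma_i\equiv1$ and put $y_i=\sqrt{2x_i}$. We regard $y=(y_1,y_2)$ as a complex number, and use a dot for the real inner product. Let $\kappa=4096$, $A=\kappa/4$ and $k_j=e^{i\pi j/3}$. For a large parameter $\omega$ define
\[
\varphi(\xi)=\sum_{j=0}^2ik_j\sin(k_j\cdot\xi),\qquad F(y)=y+A\omega^{-2}y\,\varphi(\omega\log y),\qquad\beta=-\tfrac12\Delta F.
\]
Then $DF=I+O(1/\omega)$ and $|y||\beta|\le3A/2+O(1/\omega)\le\kappa/2$. Set $q_i=\kappa+\frac12+y_i\beta_i(y)$ away from the origin, and $q_i(0)=\kappa$. These rates lie in $[\kappa/2,2\kappa]$. Solutions started in the open quadrant stay there and satisfy
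\begin{equation}\label{y}
dy=V(y)\,dt+dB,\qquad V=b+\beta,\qquad b(y)=(\kappa/y_1,\kappa/y_2).
\end{equation}
With $\lambda=e^{4\pi/\omega}$ we have $V(\lambda y)=V(y)/\lambda$. The linearization of (\ref{y}) has generator
\[
G_0=\tfrac12\Delta_y+V(y)\cdot\nabla_y+DV(y)z\cdot\nabla_z.
\]
Write $M=|y|/(y_1\wedge y_2)$.

\begin{lemma}\label{l41}
There is a smooth function $U(y,z)$, defined for $y$ in the open quadrant and $z\ne0$, such that $U-\log|z|$, $|y|\nabla_yU$ and $|z|\nabla_zU$ are bounded by $C_\omega M^3$, and
\[
G_0U\ge\frac{3A^2}{16|y|^2}-\kappa(y_1^{-2}+y_2^{-2})-\frac{CM^3}{\omega|y|^2},
\]
where $C$ does not depend on $\omega$.
\end{lemma}

\begin{proof}
Let $w=DF(y)z=z(1+O(1/\omega))$. Since $\frac12\Delta F+DF\,V=b+(DF-I)V$, It\^o's formula gives
\begin{equation}\label{log}
G_0\log|w|=\mathrm{Re}\,\frac{Db\,z}{w}+\mathrm{Re}\,\frac{D[(DF-I)V]z}{w}-\frac12\mathrm{Re}\sum_{e\in\{1,i\}}\Big(\frac{D^2F[z,e]}{w}\Big)^2.
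\end{equation}
Put $\xi=\omega\log y$. We compute each term up to errors $O(M^3/\omega|y|^2)$.

The first term is $(Db\,z\cdot z)/|z|^2\ge-\kappa(y_1^{-2}+y_2^{-2})$.

The function $(DF-I)V$ is a finite sum $\sum_{l\ge1}\omega^{-l}P_l(y,\xi)$, where each $P_l$ is a trigonometric polynomial in $\xi$. So the second term is $\mathrm{Re}(\partial_\xi P_1[z/y]/z)$, which has mean zero in $\xi$.

For the third term put $v=z/y$. To leading order,
\[
\frac{D^2F[z,e]}{w}=-A\sum_j\frac{ik_j}{v}\,(k_j\cdot v)\,(k_j\cdot(e/y))\sin(k_j\cdot\xi).
\]
If $\alpha_j$ is the angle between $k_j$ and $v$, the mean in $\xi$ of the third term is therefore
\[
\frac{A^2}{4|y|^2}\sum_{j=0}^2\cos2\alpha_j\cos^2\alpha_j=\frac{3A^2}{16|y|^2}.
\]

The oscillating parts of the last two terms add up to $|y|^{-2}R(y,z,\xi)$. Here $R$ is a trigonometric polynomial in $\xi$ without constant term. Its coefficients do not depend on $\omega$, are homogeneous of degree zero in $y$ and in $z$, and are affine in $b(y)$ with otherwise smooth factors. Let $S$ be the trigonometric polynomial without constant term that solves $\frac12\Delta_\xi S=-R$, and set
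\[
U=\log|w|+\omega^{-2}S(y,z,\omega\log y).
\]
As the logarithm is conformal, $G_0$ applied to the last summand gives $-|y|^{-2}R+O(M^3/\omega|y|^2)$. This proves the inequality. The bounds on $U$ are read from its formula.
\end{proof}

\begin{theorem}\label{t4}
For large $\omega$, equation (\ref{sde}) with the above rates has no strong solution from the origin.
\end{theorem}

\begin{proof}
The driving noise is a functional of the solution. By Theorem \ref{t3}, a strong solution would therefore imply pathwise uniqueness from the origin. Assume the latter.

Let $y$ and $y'$ solve (\ref{y}) with the same $B$ from distinct points of the open quadrant, and put $z=y'-y$. Rescale space by $\lambda^{-k}$ and time by $\lambda^{-2k}$. As in Lemma \ref{l22}, each limit point as $k\to\infty$ is a pair of solutions from the origin with a common noise. These coincide, so $z_t/\sqrt t\to0$ in probability.

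Compare each $X_i$ with the Feller diffusions having immigration $\kappa/2$ and $2\kappa$. This shows that the coordinates of $y_t/\sqrt{1+t}$ and $y_t'/\sqrt{1+t}$, and their reciprocals, have moments of order $100$ bounded uniformly in $t$ and $\omega$. The comparison also gives
\[
\E|y_t|^2\le|y_0|^2+8\kappa t,\qquad \E\,y_i(t)^{-2}\le\frac1{(\kappa-2)t}.
\]
Lemma \ref{l41} and Jensen's inequality now yield, for large $\omega$,
\[
\liminf_{t\to\infty}t\,\E G_0U(y_t,z_t)\ge\frac{3\kappa}{2048}-\frac{2\kappa}{\kappa-2}-\frac{C}{\omega}\ge2.
\]

Let $\underline y$ be the least coordinate of $y$ and $y'$. We have $|dz/dt|\le C_\omega|z|/\underline y^2$, so $z$ never vanishes and $\log|z_t|$ is integrable. The generator $G$ of $(y,z)$ satisfies
\[
|GU-G_0U|=|(V(y+z)-V(y)-DV(y)z)\cdot\nabla_zU|\le C_\omega|z|M^3/\underline y^3.
\]
By the moment bounds and the convergence $z_t/\sqrt t\to0$, the expectation of the right-hand side is $o(1/t)$. It\^o's formula then gives $\E U(y_t,z_t)\ge\log t$ for large $t$. But $\E U(y_t,z_t)\le\frac12\log t+C_\omega$ by the moment bounds, a contradiction.
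\end{proof}

\section{Three types with measurable immigration}

In this section $\gamma_i\equiv1$ and $q_3\equiv1/2$. Put $r=x_1+x_2$ and $\zeta=2\sqrt{x_3}$. The generator is
\[
L=\sum_{i=1,2}(x_i\partial_i^2+q_i\partial_i)+\partial_\zeta^2.
\]
The third type acts as a fluctuating environment. The rates will be arranged so that whichever of the first two types dominates at one scale of $r$ is favoured at the next larger scale.

Let $I=(2\pi)^{-1}\int_0^{2\pi}e^{2\cos\theta}d\theta=\sum_k(k!)^{-2}>9/4$, and let $c(y)=e^2(I-e^{2y})$ for $|y|\le1$. Since $c(\cos\theta)$ has mean zero, there is an even $2\pi$-periodic $\Psi$ with $\Psi''(\theta)=c(\cos\theta)$. Fix a smooth $\beta:\R_+\to[0,1]$ equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$. Put
\[
C_0=1+\sup|c|+\sup|\Psi|\cdot\sup(|\beta'|+|\beta''|),\qquad C_1=C_0+1.
\]

\begin{lemma}\label{l51}
There are $\eta,\tau_0\in(0,1/4)$, a smooth function $\Lambda\ge1+2C_0$ on $[-1,1]$, and smooth functions $\Theta_i\ge0$ and $F_i$ on $[0,1]\times[-1,1]$ with the following properties, where $a_1=\eta$ and $a_2=-1$.
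\begin{itemize}
\item[(a)] $\Theta_2(\tau,y)=\Theta_1(\tau,-y)$, and both vanish for $\tau\notin(\tau_0,1-\tau_0)$.
\item[(b)] $F_i=a_i-C_1\eta\tau$ for $\tau\le\tau_0$, and $F_i=\Lambda(y)(a_i-C_1\eta(\tau-1))$ for $\tau\ge1-\tau_0$.
\item[(c)] $H_i:=\Theta_iF_i-\partial_\tau F_i\ge\eta(1-c(y))$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\ell\ge e^3$ so large that $\Lambda(y):=2\ell e^{-y}\ge1+2C_0$. For small $\e$ choose a smooth $E_1(\tau,y)$, non-decreasing in $\tau$, which equals $1$ near $\tau=0$, equals $e^{2+2y}$ for $\e\le\tau\le1-\e$, and equals $\ell e^y$ near $\tau=1$. Put $E_2(\tau,y)=E_1(\tau,-y)$ and $\Theta_i=\partial_\tau\log E_i$.

Let $\alpha_0+\alpha+\alpha_1=1$ be a smooth partition of unity on $[0,1]$ with $\alpha_0=1$ near $0$, $\alpha=1$ on $[\e,1-\e]$ and $\alpha_1=1$ near $1$. As a first choice let
\[
H_i=\eta\,[C_1\alpha_0+(1-c(y))\alpha+C_1\Lambda(y)\alpha_1],\qquad F_i=E_i\Big(a_i-\int_0^\tau\frac{H_i}{E_i}\,d\tau'\Big).
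\]
Then (c) holds, and
\[
F_1(1,y)=\eta\ell e^{-y}(I-e^{-2}+O(\e)),\qquad F_2(1,y)=-\ell e^{-y}(1+O(\eta)).
\]
Since $I-e^{-2}>2$, we have $F_i(1,y)>a_i\Lambda(y)$ when $\e$ and then $\eta$ are small. Now add $d_i(y)\alpha(\tau)$ to $H_i$, with the smooth function $d_i>0$ chosen to make this an equality. Then (a) and (b) hold for small $\tau_0$.
\end{proof}

Let $N$ be a large integer. For $k\ge0$ put
\[
r_k=e^{-kN},\qquad\omega_k=r_k^{-1/2},\qquad y_k=\cos(\omega_k\zeta),\qquad A_k=\prod_{j<k}\Lambda(y_j).
\]
For $0<r\le1$ write $s=-\log r=N(k+\tau)$ with $\tau\in[0,1)$, and set
\[
\theta_i=\Theta_i(\tau,y_k),\qquad f_i=A_kF_i(\tau,y_k).
\]
Let $\theta_i=0$ for $r>1$. By (a) and (b) these functions are smooth for $r>0$, also at $x_3=0$. The immigration rates are
\begin{equation}\label{q3}
q_i=\frac{x_i\theta_i}{Nr}+\frac1{N^2},\qquad i=1,2,
\end{equation}
with $q_i=N^{-2}$ when $r=0$.

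For $l\ge1$ we define smooth rates $q^{(l)}$ that agree with $q$ for $r\ge2r_l$. Replace the $\theta_i$ by zero for $r\le r_l$, and add $\frac14\beta(r/2r_l)$ to $q_1$. Let $L^{(l)}$ be the resulting generator. For $r\le r_l$ we also replace $f_i$ by $A_l(a_i-C_1\eta\lambda(s-lN)/N)$. Here $\lambda$ is a fixed smooth function with $\lambda(t)=t$ near $0$ that is constant for $t\ge1$. Finally put
\[
W=x_1f_1+x_2f_2+\sum_{k<l}\chi_k,\qquad\chi_k=\frac\eta N\,r_kA_k\Psi(\omega_k\zeta)\beta(r/r_k).
\]
This function is smooth and bounded on $\{r\le1\}$.

\begin{lemma}\label{l52}
For large $N$ and every $l$ we have $L^{(l)}W\ge0$ on $\{r\le1\}$. Moreover $W=\eta x_1-x_2$ for $r=1$, and $|W|\le C/N$ for $r\le r_1$, where $C$ depends on neither $N$ nor $l$.
\end{lemma}

\begin{proof}
The last two assertions follow from $A_k\le(\sup\Lambda)^k$ and the definitions. For the first, note that
\[
|\partial_\zeta^jA_k|\le Ce^{-jN/2}\omega_k^jA_k\quad(j=1,2),\qquad C_0\sum_{j<k}A_j\le A_k/2.
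\]
With primes denoting derivatives in $s$, and $p_i=x_i/r$, direct calculation gives
\begin{equation}\label{Lxf}
L(x_if_i)=q_if_i+p_i\big(f_i''-f_i'-(q_1+q_2)f_i'\big)+x_i\partial_\zeta^2f_i.
\end{equation}
The same formula holds for $L^{(l)}$ with its own rates.

Suppose that $r_{k+1}<r\le r_k$ with $k<l$. For $\tau\le\tau_0$ the function $F_i$ does not depend on $y$, and for $\tau\ge\tau_0$ we have $r\omega_k^2\le e^{-N\tau_0}$. In both cases the last term of (\ref{Lxf}) is $O(e^{-N\tau_0}A_k)$. Hence
\[
L(x_1f_1+x_2f_2)=\frac{A_k}N\big(p_1H_1+p_2H_2+O(1/N)\big).
\]
The functions $\chi_j$ with $j>k$ vanish here. For $j\le k$ and $u=r/r_j$,
\[
L\chi_j=\frac{\eta A_j}N\Big(c(y_j)\beta(u)+\Psi(\omega_j\zeta)\big[u\beta''(u)+(q_1+q_2)\beta'(u)\big]+O(e^{-N/2})\Big).
\]
Thus $|L\chi_j|\le\eta C_0A_j/N$, and the terms with $j<k$ contribute at least $-\eta A_k/2N$ in total. If $\tau\le\tau_0$, then $H_i=(C_0+1)\eta$. If $\tau\ge\tau_0$, then $L\chi_k=(\eta A_k/N)(c(y_k)+O(e^{-N/2}))$, and (c) applies. In either case
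\[
LW\ge\frac{A_k}N\Big(\frac\eta2-O(1/N)\Big)>0.
\]
For $r>r_l$ the operators $L^{(l)}$ and $L$ differ only where $r\le2r_l$, and there by a non-negative multiple of $\partial_1$. In that region $\partial_1W=A_l(\eta+O(1/N))>0$.

For $r\le r_l$ we have $q_1^{(l)}=1/4+N^{-2}$ and $q_2^{(l)}=N^{-2}$. The same formulas give $L^{(l)}W=A_l(\eta/4+O(1/N))>0$.
\end{proof}

\begin{theorem}\label{t5}
For large $N$, equation (\ref{sde}) with $\gamma_i\equiv1$, $q_3\equiv1/2$ and the rates (\ref{q3}) has at least two solutions with different laws from every point of $\R_+^3$.
\end{theorem}

\begin{proof}
Let $\sigma$ be the first time at which $r\le r_1$, and $\sigma'$ the first later time at which $r=1$. For the rates $q$ and $q^{(l)}$ the process $r=X_1+X_2$ has bracket $2\int r\,dt$ and drift in $[2N^{-2},1/2]$. Comparison with Feller diffusions shows that $\sigma$ and $\sigma'$ are finite. By Lemma \ref{l52} and optional stopping, a solution with rates $q^{(l)}$ satisfies
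\[
\E[\eta X_1(\sigma')-X_2(\sigma')]\ge-C/N.
\]
Hence $\E X_2(\sigma')\le\eta+C/N<1/2$.

By Lemma \ref{l22}, a subsequence of these solutions converges in law to a solution with rates $q$. The limiting process $r$ crosses a positive level as soon as it reaches it, so $X(\sigma')$ is an almost surely continuous functional of the path. Therefore $\E X_2(\sigma')\le\eta+C/N$ for this solution as well.

Now exchange the indices $1$ and $2$, and replace each $\omega_k\zeta$ by $\omega_k\zeta+\pi$. By (a) this leaves $q$ unchanged, and the proof of Lemma \ref{l52} is unaffected. We obtain a second solution, with $\E X_1(\sigma')<1/2$. Since $X_1(\sigma')+X_2(\sigma')=1$, the two laws differ.
\end{proof}

For $n>3$ one adds independent coordinates with constant rates.

\section{SDSM with continuous immigration rates}

In this section we assume that $h\ne0$ or that $m$ has infinite support, and we fix $\mu\in M(\R)$. We first recall what we need from \cite{DL}.

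Let $x(s,a,t)$ be the flow driven by a white noise through the kernel $h$. For each $(s,a)$ it is a Brownian motion in $t$ with variance rate $\|h\|_{L^2}^2$, and distinct trajectories do not meet. Let $\mathbf Q$ be the excursion law of the Feller diffusion, so that $\mathbf Q\{w(t)\in dy\}=t^{-2}e^{-y/t}dy$ on $(0,\infty)$. Let $N_0$ and $N$ be Poisson random measures with intensities $\mu(da)\mathbf Q(dw)$ and $ds\,m(da)\,du\,\mathbf Q(dw)$, independent of each other and of the flow.

A {\it control} is a predictable process $\varrho$ with values in $[0,4]$. For a control, set $Y_0^\varrho=\mu$ and
\[
Y_t^\varrho=\iint w(t)\delta_{x(0,a,t)}N_0(da,dw)+\int_0^t\!\!\int_\R\int_0^{\varrho_s}\!\!\int w(t-s)\delta_{x(s,a,t)}N(ds,da,du,dw).
\]
Call a function on $M(\R)$ {\it regular} if it is bounded, weakly continuous and Lipschitz in total variation. By \cite[Theorems 5.1 and 5.3 and their proofs]{DL}, the process $Y^\varrho$ has a continuous version, which satisfies (\ref{mp1})--(\ref{mp2}) with $\varrho_s$ in place of $q(Y_s,\cdot)$. Moreover, for each regular $Q$ with values in $[0,4]$ there is a control with $\varrho_t=Q(Y^\varrho_t)$.

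Since $\int w(t)\mathbf Q(dw)=1$,
\begin{equation}\label{tv}
\E\|Y_t^\varrho-Y_t^{\varrho'}\|\le\|m\|\,\E\int_0^t|\varrho_s-\varrho_s'|\,ds.
\end{equation}
The bound $Y^\varrho\le Y^4$ gives compact containment and uniform bounds on all moments of the total mass. Together with (\ref{mp1})--(\ref{mp2}), this shows that the family of all $Y^\varrho$ is tight in $C([0,\infty),M(\R))$.

The first lemma says that the recent immigration rate can be read from the present state. Sets of pairs $(t,\omega)$ are measured by $dt\times\P$.

\begin{lemma}\label{l61}
For $\e\in(0,1)$ there is a regular $\Gamma$ such that, for every control,
\[
\inf_{[t-\e,t]}\varrho-\e\le\Gamma(Y_t^\varrho)\le\sup_{[t-\e,t]}\varrho+\e
\]
outside a subset of $[\e,1]\times\Omega$ of measure at most $\e$.
\end{lemma}

\begin{proof}
For a constant $\theta\in[0,4]$, let $Z_t^\theta$ be the part of $Y_t^\theta$ due to immigrants arriving after $t-\e$. Let $O_t$ be the part of $Y^4_t$ due to all earlier excursions. It has finitely many atoms, since $\mathbf Q\{w(s)>0\}=1/s$. If $\varrho\ge\theta$ on $[t-\e,t]$, then $Y_t^\varrho\ge Z_t^\theta$. If $\varrho\le\theta$ there, then $Y_t^\varrho\le Z_t^\theta+O_t$.

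It therefore suffices to find a non-decreasing regular $\Gamma$ such that $\Gamma(Z_t^\theta)$ and $\Gamma(Z_t^\theta+O_t)$ are arbitrarily close to $\theta$ in measure, for all $\theta$ in a given finite grid. We may look for it in the form $G(\nu(E_1),\dots,\nu(E_l))$, with Borel sets $E_j$ and a bounded, Lipschitz, non-decreasing $G$. Indeed, each $1_{E_j}$ can afterwards be replaced by a bounded continuous non-negative function close to it in $L^1$ of the measure $\int_0^1\E Y_t^4dt$.

Suppose that $h=0$. Choose disjoint Borel sets $E_1,E_2,\dots$ with $m_j=m(E_j)>0$; then $m_j\to0$. The variables $Z_t^\theta(E_j)/\e$ are independent and Gamma distributed with shape parameters $\theta m_j$. Hence $\P\{Z_t^\theta(E_j)^{m_j}\le v\}\to v^\theta$ for $0<v<1$. By the law of large numbers,
\[
S_J(\nu)=\frac1J\sum_{j\le J}\min\{1,e^{1/m_j}\nu(E_j)\}
\]
converges in probability to $1-e^{-\theta}$ when $\nu=Z_t^\theta$. Adding finitely many atoms does not change the limit. Take $\Gamma=-\log\max\{e^{-5},1-S_J\}$ with $J$ large.

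Suppose that $h\neq0$. Different excursions then occupy different positions. Indeed, the position of an older one at the birth time of a younger one has a continuous distribution given $N$, and trajectories do not meet. So the atom sizes of $Z_t^\theta$ form a Poisson process with intensity $\theta\|m\|y^{-1}e^{-y/\e}dy$. Computing the mean and variance shows that
\[
S_J(\nu)=\frac1{J\|m\|}\sum_a\min\{1,e^J\nu(\{a\})\}
\]
converges in probability to $\theta$ when $\nu=Z_t^\theta$. Again finitely many additional atoms do not matter. For purely atomic $\nu$, the sum is the limit of $\sum_E\min\{1,e^J\nu(E)\}$ along refining finite partitions that separate points. Take $J$ large, then a fine partition, and truncate the result at $5$.
\end{proof}

\begin{lemma}\label{l62}
Let $\Phi$ be regular with values in $[1,3]$, and let $b,\e\in(0,1]$. There are $\e'>0$ and a regular $S$ with values in $[-1,1]$ such that, for every control and each sign $\varsigma=\pm1$,
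\[
\E\int_0^1\big(b-\varsigma[\varrho_t-\Phi(Y_t^\varrho)]\big)^+dt\le\e'\quad\Longrightarrow\quad\E\int_0^1\big(1-\varsigma S(Y_t^\varrho)\big)dt\le\e.
\]
\end{lemma}

\begin{proof}
By tightness there is $\iota\le\min\{b/8,\e/16\}$ with the following property. For every control, with probability at least $1-\e/8$, the process $\Phi(Y^\varrho)$ oscillates by at most $b/8$ on each subinterval of $[0,1]$ of length $\iota$. Let $\Gamma$ be given by Lemma \ref{l61} for $\iota$, and let $S$ be $2(\Gamma-\Phi)/b$ truncated to $[-1,1]$.

Take $\varsigma=1$ and consider the control $\tilde\varrho=\max\{\varrho,\Phi(Y^\varrho)+b\}$. Outside a subset of $[0,1]\times\Omega$ of measure $2\iota+\e/8\le\e/4$, we have $\Gamma(Y_t^{\tilde\varrho})\ge\Phi(Y_t^\varrho)+3b/4$. By (\ref{tv}) and the hypothesis, $\E|\Gamma(Y_t^{\tilde\varrho})-\Gamma(Y_t^\varrho)|\le C\e'$, where $C$ depends only on $\Gamma$ and $m$. For small $\e'$ this difference is at most $b/4$ outside a set of measure $\e/4$. So $S(Y_t^\varrho)=1$ outside a set of measure $\e/2$, as required. For $\varsigma=-1$ use $\tilde\varrho=\min\{\varrho,\Phi(Y^\varrho)-b\}$.
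\end{proof}

\begin{theorem}\label{t6}
Suppose that $h\ne0$ or that $m$ has infinite support. For each $\mu\in M(\R)$ there is a weakly continuous $Q:M(\R)\to[1,3]$ such that (\ref{mp1})--(\ref{mp2}) with $q(\nu,a)=Q(\nu)$ has at least two solutions with different laws.
\end{theorem}

\begin{proof}
Let $b_j=\frac12(2/3)^j$ for $j\ge1$, so that $\sum_jb_j=1$ and $\sum_{i>j}b_i=2b_j$. Start with $Q_0=2$ and $\e_1=1/2$. Given $Q_{j-1}$ and $\e_j$, apply Lemma \ref{l62} to $(Q_{j-1},b_j,\e_j)$ to obtain $S_j$ and $\e'$. Set
\[
Q_j=Q_{j-1}+b_jS_j,\qquad\e_{j+1}=\min\{\e',\e_j\}.
\]
The $Q_j$ are regular and converge uniformly to a continuous $Q$ with values in $[1,3]$.

Fix a sign $\varsigma$ and $k\ge1$. Let $Y=Y^\varrho$, where $\varrho_t=Q_k(Y_t)+2\varsigma b_k$. For $j\le k$,
\begin{align*}
\varsigma[\varrho_t-Q_{j-1}(Y_t)]&=b_j\varsigma S_j(Y_t)+2b_j-\sum_{j<i\le k}b_i(1-\varsigma S_i(Y_t))\\
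&\ge b_j-\sum_{j<i\le k}b_i(1-\varsigma S_i(Y_t)).
\end{align*}
We claim that
\begin{equation}\label{cascade}
\E\int_0^1(1-\varsigma S_j(Y_t))\,dt\le\e_j,\qquad1\le j\le k.
\end{equation}
If this holds for all indices in $(j,k]$, the preceding inequality gives
\[
\E\int_0^1\big(b_j-\varsigma[\varrho_t-Q_{j-1}(Y_t)]\big)^+dt\le\sum_{j<i\le k}b_i\e_i\le\e_{j+1}.
\]
Lemma \ref{l62} then gives it for $j$. So (\ref{cascade}) follows by downward induction from $j=k$.

Let $k\to\infty$ along a subsequence for which the processes converge in law. The rates $Q_k+2\varsigma b_k$ converge uniformly to the continuous function $Q$, and the moments of the total mass are uniformly bounded. Hence the limit solves (\ref{mp1})--(\ref{mp2}) with rate $Q$. Since $S_1$ is bounded and continuous, (\ref{cascade}) shows that this solution satisfies
\[
\varsigma\,\E\int_0^1S_1(Y_t)\,dt\ge1/2.
\]
The two signs therefore give different solutions.
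\end{proof}

In Theorems \ref{t5} and \ref{t6}, both solutions are weak limits of diffusions with Lipschitz rates of the kind constructed in \cite{DL}. Uniqueness thus cannot be restored by admitting only limits of well-behaved approximations.

\end{document}
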